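\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\lr}{\longrightarrow}

\title[Rational curves on a Fano threefold of degree $22$]{Rational and non-uniruled spaces of rational curves on a prime Fano threefold of degree $22$}
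\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the entire Hilbert scheme of curves of arithmetic genus zero and degree $3\le d\le 6$ on every smooth prime Fano threefold $X$ of degree $22$. We then show that the spaces of rational curves of degrees $7$, $8$ and $9$ are birational to projective bundles over those of degrees $3$, $4$ and $6$. All these spaces are therefore rational. Rationality does not persist: for general $X$, the space of rational curves of degree $12$ carries a nonzero holomorphic form of top degree, and so is not uniruled.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex Fano threefold with $\Pic(X)=\Z H$, $-K_X=H$ and $H^3=22$. We write
\[
\bH_d(X)=\Hilb_{dt+1}(X)
\]
for the \emph{entire} Hilbert scheme of subschemes with Hilbert polynomial $dt+1$. For $d\ge4$, let $\bR_d(X)\subset\bH_d(X)$ be the closure of the locus of smooth very free rational curves. By Burke and Jovinelly \cite{BJ22}, it is an irreducible variety of dimension $d$, and for general $X$ it contains every smooth rational curve of degree $d$.

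Lines, conics and twisted cubics on $X$ are treated in \cite{KS04,KPS18}, and quartics on the Mukai--Umemura threefold in \cite{CKK24}. Chung and Lee \cite[Theorem 1.1]{CL26} described degrees $4$, $5$ and $6$ for general $X$. They identified one connected component of $\bH_d(X)$ with a Grassmannian, a Grassmann bundle, and a blow-up of a Kronecker moduli space, respectively. Their construction stops at degree six. It is natural to ask whether such rational models exist in every degree, especially since the spaces of rational curves on the quintic del Pezzo threefold are all unirational \cite{FGP19}.

We extend the theorem of Chung and Lee to all $X$, construct rational models in the next three degrees, and answer this question in the negative.

\begin{theorem}[Propositions \ref{prop-low}, \ref{prop-bir} and \ref{prop-twelve}]\label{thm-main}
Let $X$ be a smooth prime Fano threefold of degree $22$.
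\begin{enumerate}
\item For every $X$, there are isomorphisms of schemes
\[
\bH_3(X)\cong\PP^3,\quad \bH_4(X)\cong\Gr(2,4),\quad
\bH_5(X)\cong\Gr_{\PP^2}(3,\mc R_5),\quad \bH_6(X)\cong\Bl_{\Gamma_X}N.
\]
Here $\mc R_5$ is a vector bundle of rank four, $N$ is the moduli space of stable three-arrow Kronecker representations of dimension vector $(3,2)$, and $\Gamma_X\subset N$ is a determinantal subscheme of dimension one.
\item For every $X$, the varieties $\bR_7(X)$, $\bR_8(X)$ and $\bR_9(X)$ are birational to a $\PP^4$-bundle over $\bH_3(X)$, a $\PP^4$-bundle over $\bH_4(X)$, and a $\PP^3$-bundle over $\bH_6(X)$, respectively. Thus $\bR_d(X)$ is rational for $4\le d\le 9$.
\item For general $X$, every smooth projective model of $\bR_{12}(X)$ carries a nonzero holomorphic $12$-form. In particular, $\bR_{12}(X)$ is not uniruled.
\end{enumerate}
\end{theorem}

For general $X$, the center $\Gamma_X$ is the smooth plane quartic of lines by \cite{CL26}. The parameter spaces in (1) and the use of monads are taken from that paper, which builds on \cite{Kuz96,Fae07}. We argue in the opposite direction: we attach a monad to every point of the Hilbert scheme and then use properness. This needs no assumption on $X$, and it excludes further components.

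Part (2) is proved by linkage. A general rational curve of degree $7$, $8$ or $9$ lies in the degeneracy curve of $r+1$ sections of an exceptional bundle of rank $r=4$, $3$ or $2$. The residual curve has degree $3$, $4$ or $6$ and arithmetic genus zero.

Part (3) comes from K3 surfaces. A general rational curve of degree $12$ lies in exactly one hyperplane section of $X$. As $X$ varies, these sections dominate an $18$-dimensional orthogonal modular variety. We construct a cusp form of weight exactly $18$ on it by the quasi-pullback method of \cite{BKPS98,GHS07}. Related uses of this method for K3 surfaces with Mukai models appear in \cite{Ma19}. Non-uniruled spaces of rational curves were known on Fano hypersurfaces, by other methods; see \cite{BS08}.

The range in (1) and the word ``general'' in (3) are both necessary (Section \ref{sec-remarks}). We do not determine the birational type of $\bR_d(X)$ for $d=10$, $d=11$ or $d\ge13$. For general $X$, the first degree in which rationality fails is thus $10$, $11$ or $12$.

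\subsection{Organization of the paper}
Section \ref{sec-prelim} collects facts on the exceptional bundles and on curves of small degree. Sections \ref{sec-low}, \ref{sec-link} and \ref{sec-twelve} prove the three parts of Theorem \ref{thm-main}, in order. Section \ref{sec-remarks} discusses sharpness.

\section{Preliminaries}\label{sec-prelim}
Unless stated otherwise, $X$ is an arbitrary smooth prime Fano threefold of degree $22$, and we drop it from the notation $\bH_d$, $\bR_d$. We write $\hom=\dim\Hom$, and identify $\ch_2$ with its degree.

\subsection{Rational curves}
The Hilbert scheme of lines on $X$ has dimension one, and that of conics is $\PP^2$, with smooth general member \cite{KPS18}. We use two results in higher degree.

\begin{theorem}[{\cite[Theorems 1.1, 1.5 and 1.9]{BJ22}}]\label{thm-BJ}
The threefold $X$ contains smooth rational curves of every degree $d\ge3$. For $d\ge4$, the very free curves of degree $d$ form a nonempty irreducible family whose general member is embedded. If $X$ is general, every other component of the space of maps $\PP^1\to X$ of degree $d\geq 4$ consists of multiple covers of lines or conics.
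\end{theorem}

\begin{theorem}[\cite{She12}]\label{thm-Shen}
A general $C\in\bR_d$ has normal bundle $\OO_{\PP^1}(a)\oplus\OO_{\PP^1}(b)$ with $a+b=d-2$ and $|a-b|\le1$.
\end{theorem}

\subsection{Exceptional bundles}
Let $U$ and $Q$ be the tautological bundles of Mukai's embedding $X\subset\Gr(3,7)$. We recall the following from \cite{Kuz96}, \cite[Theorem 4.1]{Kuz09} and \cite{Fae07,Fae14}. There is a full strong exceptional collection of vector bundles
\[
\mathrm D^{\mathrm b}(X)=\langle E,K,U,\OO_X\rangle .
\]
The spaces $\Hom(E,K)=A$, $\Hom(K,U)=B^\vee$ and $\Hom(E,U)=A^\vee$ have dimensions $4$, $3$ and $4$. The coevaluation map gives an exact sequence
\begin{equation}\label{eq-K}
0\lr K\lr B\otimes U\lr Q^\vee\lr0 .
\end{equation}
The bundles $E^\vee$, $U^\vee$ and $Q$ are globally generated, with $8$, $7$ and $7$ sections. For $F\in\{E,U,Q^\vee\}$ put
\[
F^\dagger=\ker\bigl(H^0(F^\vee)\otimes\OO_X\to F^\vee\bigr),
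\]
so that $U^\dagger=Q^\vee$ and $(Q^\vee)^\dagger=U$. The four bundles in the next table have $c_1=-H$ and are acyclic. Their duals are globally generated and have no higher cohomology.
\[
\begin{array}{c|cccc}
&E&U&Q^\vee&E^\dagger\\ \hline
\text{rank }r&2&3&4&6\\
\ch_2&4&1&-1&-4\\
s=r+\ch_2&6&4&3&2
\end{array}
\]
The bundle $K$ has rank $5$, $c_1=-2H$ and $\ch_2=4$.

A very general hyperplane section $S\subset X$ is a K3 surface with $\Pic(S)=\Z H$. A slope-stable sheaf on $S$ with Mukai vector $(r,aH,s)$ is simple, and so satisfies Mukai's inequality
\begin{equation}\label{eq-Mukai}
rs\le 11a^2+1 .
\end{equation}
We will often use that a saturated subsheaf of $G^{\oplus n}$ with the slope of $G$, where $G$ is a slope-stable bundle, is a direct summand isomorphic to a sum of copies of $G$; see \cite[Section 1.6]{HL10}.

\begin{lemma}\label{lem-stable}
The four bundles in the table are slope-stable on $S$, and hence on $X$. The bundle $K$ is slope-stable on $X$.
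\end{lemma}
\begin{proof}
Let $G$ be one of the four bundles. Since $H^0(G)=0$ and $H^1(G(-1))=H^2(G^\vee)^\vee=0$, we have $H^0(G|_S)=0$. A saturated destabilizing subsheaf $G_1\subset G|_S$ has $c_1(G_1)\ge0$. Its dual is generically generated by global sections, so $G_1$ is trivial. This is a contradiction.

By \eqref{eq-K}, a saturated destabilizing subsheaf of $K$ has rank at most four and slope between $-2/5$ and $-1/3$. Its slope is then $-1/3$, so it is isomorphic to $U$. But $\Hom(U,K)=0$.
\end{proof}

\subsection{Curves of small degree}
Mukai's inequality bounds the maps from these bundles to an ideal sheaf.

\begin{lemma}\label{lem-hom}
Let $C\subset X$ be a one-dimensional subscheme of degree $d$.
\begin{enumerate}
\item We have $\Hom(E^\dagger,I_C)=0$ for $d\ge2$, $\Hom(Q^\vee,I_C)=0$ for $d\ge3$, and $\Hom(U,I_C)=0$ for $d\ge4$.
\item We have $\hom(U,I_C)\le1$ for $d\ge3$, and $\hom(E,I_C)\le1$ for $d\ge5$.
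\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be a bundle in the table, and suppose $\hom(G,I_C)\ge n$ with $n\in\{1,2\}$. Restrict $n$ independent maps to a very general $S$. By semistability, the image of $G|_S^{\oplus n}\to I_{C\cap S}$ is the ideal of a finite scheme, of some length $z\ge d$. The kernel $G'$ has Mukai vector $(nr-1,-nH,ns-1+z)$.

We claim that $G'$ is stable. Let $G_1\subset G'$ be saturated of rank $0<r_1<nr-1$, with $c_1(G_1)=-aH$. Then $a\ge1$, and $G_1$ does not destabilize if $a\ge n$. If $n=2$ and $a=1$, then $r_1\le r$. Equality would make $G_1$ a summand $G|_S$, contrary to the independence of the two maps. So $-1/r_1<-2/(2r-1)$, which proves the claim.

Now \eqref{eq-Mukai} gives $(nr-1)(ns-1+d)\le 11n^2+1$. All five assertions follow from the table.
\end{proof}

The next lemma is essentially \cite[Lemma 3.2]{BF14}. We include the short proof.

\begin{lemma}\label{lem-H1}
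If $C\subset X$ is one-dimensional of degree $d\le6$, then $H^1(\OO_C)=0$. In particular $\chi(\OO_C)\ge1$, and each irreducible component of $C_{\mathrm{red}}$ of dimension one is isomorphic to $\PP^1$. If $C\in\bH_d$, then $h^0(\OO_C)=1$ and $C$ is Cohen--Macaulay.
\end{lemma}
\begin{proof}
By Serre duality, $H^1(\OO_C)^\vee=\Ext^1(I_C,\OO_X(-1))$. A nonzero class gives an extension $0\to\OO_X(-1)\to G\to I_C\to0$. A destabilizing subsheaf of $G$ is an ideal $I_Y\subset I_C$, with $\dim Y=1$, over which the extension splits. This is impossible, because $\Ext^1(I_C/I_Y,\OO_X(-1))=H^2(I_C/I_Y)^\vee=0$. Thus $G$ is stable.

By Maruyama's restriction theorem for sheaves of rank less than $\dim X$ \cite{Mar80}, the sheaf $G|_S$ is semistable, and hence stable. Its Mukai vector is $(2,-H,13-d)$, so \eqref{eq-Mukai} gives $d\ge7$. The remaining assertions follow at once.
\end{proof}

If $R\Gamma(I_C)=0$, the dual of the sequence defining $F^\dagger$ and the acyclicity of $F$ give
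\begin{equation}\label{eq-dagger}
\Ext^i(F^\dagger,I_C)\cong H^{i+1}(F\otimes I_C)\cong H^i(F|_C),\qquad F\in\{E,U,Q^\vee\}.
\end{equation}

\subsection{Residual curves}
For a pure one-dimensional sheaf $\mc G$, put $\mc G^D=\mc Ext^2(\mc G,\omega_X)$. This is an exact duality on such sheaves. It preserves the degree and changes the sign of $\chi$.

Since $H^0(E^\vee(-1))=0$, a nonzero section $\sigma$ of $E^\vee$ vanishes on a curve $Z_\sigma$. This curve has degree $7$, and $\omega_{Z_\sigma}\cong\OO_{Z_\sigma}$.

\begin{lemma}\label{lem-septic}
For $1\le d\le6$, the curves of $\bH_d$ contained in $Z_\sigma$ are in bijection with the curves of $\bH_{7-d}$ contained in $Z_\sigma$.
\end{lemma}
\begin{proof}
Dualizing $\OO_{Z_\sigma}\twoheadrightarrow\OO_C$ gives an exact sequence $0\to\omega_C\to\OO_{Z_\sigma}\to\OO_{C'}\to0$. The curve $C'$ has degree $7-d$ and $\chi(\OO_{C'})=1$. Dualizing again returns $C$.
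\end{proof}

\section{The cases of degree at most six}\label{sec-low}
\subsection{The monad of a curve}
The following description holds in every degree. For general curves it appears in \cite{CL26}, as a consequence of the spectral sequence of \cite{Fae07}. We denote by $V_i$ a vector space of dimension $i$.

\begin{proposition}\label{prop-monad}
Let $C\in\bH_d$ satisfy $H^1(\OO_C)=0$. If $d\ge4$, then $I_C$ is the cohomology of a monad
\begin{equation}\label{eq-monad}
0\lr V_{d-2}\otimes E\xrightarrow{\ \alpha\ }V_{d-3}\otimes K\xrightarrow{\ \beta\ }V_{d-4}\otimes U\lr0 .
\end{equation}
If $d=3$, there is an exact sequence $0\to E\to U\to I_C\to0$. These complexes are unique up to isomorphism, and they exist uniquely in flat families.
\end{proposition}
\begin{proof}
Since $R\Gamma(I_C)=0$, we have $I_C\in\langle E,K,U\rangle$. Write its three components as $P_E\otimes E$, $P_K\otimes K$ and $P_U\otimes U$, with graded vector spaces $P_E,P_K,P_U$. By \eqref{eq-K}, we have $\RHom(Q^\vee,E)=\RHom(Q^\vee,U)=0$ and $\RHom(Q^\vee,K)=\C[-1]$. Hence \eqref{eq-dagger}, Serre duality and $E^\vee(-1)\cong E$ give
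\begin{align*}
P_U&=\RHom(U,I_C)=R\Gamma(Q^\vee|_C),\\
P_K&=\RHom(Q^\vee,I_C)[1]=R\Gamma(U|_C)[1],\\
P_E&=\RHom(I_C,E)^\vee=R\Gamma(E|_C)[2].
\end{align*}
For $d\ge4$, the three restrictions have no sections, by Lemma \ref{lem-hom} and \eqref{eq-dagger}. Riemann--Roch then gives $P_E=V_{d-2}[1]$, $P_K=V_{d-3}$ and $P_U=V_{d-4}[-1]$. The iterated cone of these components is a complex \eqref{eq-monad}, and it is a monad because $I_C$ is a sheaf. For $d=3$, the same lemma gives $P_E=\C[1]$, $P_K=0$ and $P_U=\C$.

Semiorthogonal components are unique and compatible with base change. In a flat family, the spaces $V_i$ form vector bundles by cohomology and base change.
\end{proof}

For $4\le d\le 6$, we view $\beta$ as a Kronecker representation $V_{d-3}\to V_{d-4}\otimes B^\vee$. It is stable exactly when it has no subrepresentation of dimension vector $(k+1,k)$ with $0\le k\le d-5$.

\begin{lemma}\label{lem-beta}
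For $4\le d\le6$ and $C\in\bH_d$, the representation $\beta$ is stable.
\end{lemma}
\begin{proof}
Suppose that $(V',V'')$ is such a subrepresentation, with $k\in\{0,1\}$ minimal. Put $M'=\ker(V'\otimes K\to V''\otimes U)$. If $k=1$, this map is nonzero. By the stability of $K$ and $U$, its image then has rank three and $c_1=-H$. In both cases, $M'$ has rank $2k+5$, $c_1=-(k+2)H$ and $\ch_2\ge3k+4$.

Let $M''=M'\cap(V_{d-2}\otimes E)$. It is saturated in $V_{d-2}\otimes E$, and $M'/M''\subset I_C$. The slope of $M'$ exceeds $-1/2$, so $M''\ne M'$. Thus $M''$ has rank $2k+4$ and $c_1\ge-(k+2)H$, which forces $M''\cong E^{\oplus(k+2)}$. So $M'/M''$ is a subsheaf of $I_C$ with $c_1=0$ and $\ch_2\ge-(k+4)$. This gives $d\le k+4$, a contradiction.
\end{proof}

\subsection{The Hilbert schemes}
Let $N_d$ be the fine moduli space of these stable representations. Thus $N_4$ is a point, $N_5=\Gr(2,B^\vee)\cong\PP^2$, and $N_6=N$ is a smooth projective rational sixfold, birational to $\Hilb^3(\PP^2)$ \cite{Dre88}. Applying $\Hom(E,-)$ to the universal representation gives a map of vector bundles
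\[
\mc L\colon\mc V_{d-3}\otimes A\lr\mc V_{d-4}\otimes A^\vee .
\]
Following \cite{CL26}, let $G_d\subset\Gr_{N_d}(d-2,\mc V_{d-3}\otimes A)$ be the zero scheme of the restriction of $\mc L$ to the tautological subbundle. Its points are the pairs $([\beta],W)$ with $W\subset\ker\mc L_\beta$, and each defines a complex \eqref{eq-monad}. Put $G_3=\PP(\Hom(E,U))$.

\begin{proposition}\label{prop-low}
For $3\le d\le6$, we have $\bH_d\cong G_d$. For $d=5$, the sheaf $\mc R_5=\ker\mc L$ is a subbundle of rank four, and $G_5=\Gr_{\PP^2}(3,\mc R_5)$. For $d=6$, the scheme $\Gamma_X$ defined by the maximal minors of $\mc L$ has dimension one, and $G_6\cong\Bl_{\Gamma_X}N$.
\end{proposition}
\begin{proof}
Lemma \ref{lem-H1}, Proposition \ref{prop-monad} and Lemma \ref{lem-beta} give a morphism $\bH_d\to G_d$. Let $G_d^\circ\subset G_d$ be the open subscheme on which the complex has only one cohomology sheaf, in degree zero, and this sheaf is torsion-free. These sheaves form a flat family of rank one with trivial determinant. Up to a twist from the base, this is a family of ideal sheaves \cite[Appendix B]{KPS18}. We obtain a morphism $G_d^\circ\to\bH_d$, and the two morphisms are mutually inverse by the uniqueness in Proposition \ref{prop-monad}.

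It follows that $G_d^\circ$ is proper, and hence closed in $G_d$. It is nonempty by Theorem \ref{thm-BJ}. For $d\geq 4$, we have $\dim\ker\mc L_\beta\ge4\ge d-2$, so $G_d\to N_d$ is surjective with connected fibers. Thus $G_d$ is connected for $3\le d\le 6$, and $\bH_d\cong G_d$.

Applying $\Hom(E,-)$ to \eqref{eq-monad} gives
\begin{equation}\label{eq-kerL}
\ker\mc L_\beta/W\cong\Hom(E,I_C).
\end{equation}
For $d=5$ or $6$, the right side has dimension at most one by Lemma \ref{lem-hom}. For $d=5$, this shows that $\dim\ker\mc L_\beta=4$ for all $\beta$, as claimed.

Let $d=6$. The map $G_6\to N$ is an isomorphism off $\Gamma_X$, and its fibers over $\Gamma_X$ are copies of $\PP^4$. By \eqref{eq-kerL}, the preimage of $\Gamma_X$ consists of the curves lying in some $Z_\sigma$, and $[\sigma]$ is then unique. By Lemma \ref{lem-septic}, the sextics in $Z_\sigma$ correspond to the finitely many lines in $Z_\sigma$. For a line $L$, we have $E^\vee|_L\cong\OO\oplus\OO(1)$, and global generation gives $h^0(E^\vee\otimes I_L)=5$. So the preimage of $\Gamma_X$ has dimension $1+4=5$, and $\dim\Gamma_X=1$.

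Finally, $G_6$ is the zero scheme of a section of a bundle of rank $32$ on a smooth variety of dimension $38$. Each component has dimension at least six. Therefore $G_6$ is an irreducible local complete intersection. It is generically reduced, and hence integral. So it is the closure of the graph of $\beta\mapsto\ker\mc L_\beta$. The Pl\"ucker coordinates of this map are the maximal minors of $\mc L$, so this closure is $\Bl_{\Gamma_X}N$.
\end{proof}

\section{The cases of degree seven, eight and nine}\label{sec-link}
In this section, $d$, $F$, $r$ and $e$ are as in a column of the following table.
\[
\begin{array}{c|ccc}
d&7&8&9\\ \hline
F&Q^\vee&U&E\\
r=\operatorname{rk}F&4&3&2\\
e&3&4&6
\end{array}
\]
In each case,
\begin{equation}\label{eq-num}
h^0(F^\vee)=r+e,\qquad d=r(e-1)-1,\qquad 11+\ch_2(F)=d+e .
\end{equation}

\subsection{A projective bundle over $\bH_e$}
The parameter space will be a space of extensions.

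\begin{lemma}\label{lem-P}
The spaces $\Ext^1(I_{C'},F)$, for $C'\in\bH_e$, form a vector bundle $\mc P_d$ of rank $d-e+1$.
\end{lemma}
\begin{proof}
We have $\Hom(I_{C'},F)=H^0(F)=0$. By Proposition \ref{prop-monad} and \eqref{eq-K}, the other $\Ext^i(I_{C'},F)$ vanish for $i\ne1$. In the three cases, $\Ext^1(I_{C'},F)$ is
\[
\Hom(E,Q^\vee)/\Hom(U,Q^\vee),\qquad (V_2^\vee\otimes A^\vee)/B^\vee,\qquad V_4^\vee .
\]
These spaces have dimensions $8-3$, $8-3$ and $4$.
\end{proof}

Thus the bundle $\PP(\mc P_d)$ of lines in $\mc P_d$ is a rational variety of dimension $d$.

\subsection{Linkage}
We need two lemmas. The first is a criterion for global generation on a possibly nonreduced curve.

\begin{lemma}\label{lem-gg}
Let $C'\in\bH_e$, and let $\mc J$ be a coherent sheaf on $C'$ that is not globally generated. Then $\mc J$ surjects onto a line bundle of negative degree on an irreducible component $\Gamma\cong\PP^1$ of $C'_{\mathrm{red}}$.
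\end{lemma}
\begin{proof}
By the Noetherian property, $\mc J$ has a quotient $\mc T$ that is not globally generated, but all of whose proper quotients are. Let $\mc T_0\subset\mc T$ be the subsheaf generated by global sections. Since $H^1(\OO_{C'})=0$, we have $H^1(\mc T_0)=0$. If $\mc T_0$ were nonzero, the sections generating $\mc T/\mc T_0$ would lift, and $\mc T$ would be globally generated. So $H^0(\mc T)=0$.

Choose a component $\Gamma$ containing an associated point of $\mc T$, with ideal $\mc I\subset\OO_{C'}$. Then $H^1(\mc I)=0$. The subsheaf $\mc S\subset\mc T$ annihilated by $\mc I$ is nonzero, so $\mc T/\mc S$ is globally generated. The sheaf $\mc I\mc T$ is a quotient of $\mc I\otimes(\mc T/\mc S)$, and hence of a sum of copies of $\mc I$. Thus $H^1(\mc I\mc T)=0$, and so $H^0(\mc T|_\Gamma)=0$. Since $\mc T|_\Gamma\ne0$, it is a sum of line bundles of negative degree.
\end{proof}

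The second lemma excludes certain multisecant curves.

\begin{lemma}\label{lem-secant}
Let $1\le i\le3$ and $i+1\le d/2$. A general $C\in\bR_d$ meets no smooth rational curve of degree $i$ in a scheme of length at least $i+1$.
\end{lemma}
\begin{proof}
Consider triples $(\Gamma,Z,C)$, where $\Gamma$ is smooth rational of degree $i$, the curve $C$ is smooth with normal bundle as in Theorem \ref{thm-Shen}, and $Z\subset\Gamma\cap C$ has length $i+1$. The pairs $(\Gamma,Z)$ depend on at most $i+(i+1)$ parameters. The curves containing a fixed $Z$ have tangent space $H^0(N_{C/X}(-Z))$, of dimension $d-2(i+1)$. So the triples depend on at most $d-1$ parameters.
\end{proof}

For $C\in\bR_d$, put $M_C=\ker\bigl(H^0(I_C(1))\otimes\OO_X\to I_C(1)\bigr)$. The next proposition is the main step.

\begin{proposition}\label{prop-link}
For general $C\in\bR_d$, the sheaf $I_C(1)$ is globally generated, and there is a nonsplit exact sequence
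\begin{equation}\label{eq-M}
0\lr F\lr M_C\lr I_{C'}\lr0\qquad\text{with } C'\in\bH_e .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: a determinantal curve containing $C$.}
The bundle $F^\vee|_C$ is globally generated of degree $d<r(e-1)$. It therefore has a quotient line bundle $\mc M$ of degree $k$ with $0\le k\le e-2$. By \eqref{eq-num}, the kernel of $H^0(F^\vee)\to H^0(\mc M)$ contains a subspace $W$ of dimension $r+1$.

The subsheaf of $F^\vee$ generated by $W$ has more sections than its rank, so its first Chern class is positive. By stability, it has rank $r$ and $c_1=H$. Hence the degeneracy locus $D$ of $W\otimes\OO_X\to F^\vee$ has codimension at least two, and it contains $C$. By the Hilbert--Burch theorem, $D$ is a Cohen--Macaulay curve, with mutually dual exact sequences
\begin{gather}
0\lr F\lr W^\vee\otimes\OO_X\lr I_D(1)\lr0,\label{eq-D}\\
0\lr\OO_X(-1)\lr W\otimes\OO_X\lr F^\vee\lr\omega_D\lr0 .\label{eq-omega}
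\end{gather}
These sequences and \eqref{eq-num} give $\deg D=d+e$ and $\chi(\OO_D)=2-e$.

\emph{Step 2: the residual curve.}
The surjection $F^\vee\to\mc M$ factors through $\omega_D$. Dualizing, we obtain
\[
0\lr\mc M^D\lr\OO_D\lr\OO_{C'}\lr0,
\]
where $\deg C'=e$ and $\chi(\OO_{C'})=k+3-e\le1$. By Lemma \ref{lem-H1}, equality holds, so $C'\in\bH_e$.

Put $\mc J=(I_C/I_D)(1)$. Since $I_C$ annihilates $\mc M^D=I_{C'}/I_D$, the sheaf $\mc J$ is an $\OO_{C'}$-module. It is pure of degree $e$, and
\[
\chi(\mc J)=\chi(\OO_D(1))-\chi(\OO_C(1))=(d+2)-(d+1)=1 .
\]

\emph{Step 3: the sheaf $\mc J$ is globally generated.}
Suppose not. By Lemma \ref{lem-gg}, there is a surjection $\mc J\to\mc N$ onto a line bundle of negative degree on a smooth rational curve $\Gamma\subset C'$. Let $i=\deg\Gamma$. The torsion-free quotient of $I_C(1)|_\Gamma$ is a line bundle of degree $i-\operatorname{length}(C\cap\Gamma)$, and it must equal $\mc N$. So $C\cap\Gamma$ has length at least $i+1$.

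We now bound $i$. The kernel $\mc J'$ of $\mc J\to\mc N$ has degree $e-i$ and $\chi(\mc J')\ge1$. The quotient $\OO_D/\mc J'(-1)$ is an extension of $\OO_C$ by $\mc N(-1)$, so it is pure. Therefore $\mc G=(\mc J'(-1))^D$ is a nonzero quotient of $\omega_D$, and hence of $F^\vee$. Being a globally generated sheaf on $C'$, it has $H^1(\mc G)=0$. Thus
\[
1\le h^0(\mc G)=\chi(\mc G)=e-i-\chi(\mc J')\le e-i-1 .
\]
So $i\le e-2$. If $i=e-2$, then $h^0(\mc G)=1$ and $\mc G\cong\OO_Y$ with $Y\in\bH_2$. In that case $H^0(F|_Y)\ne0$, which is impossible for $F=E$ by \eqref{eq-dagger} and Lemma \ref{lem-hom}. We conclude that $i\le1$, $2$, $3$ for $d=7$, $8$, $9$, respectively. This contradicts Lemma \ref{lem-secant}.

\emph{Step 4: the extension.}
By Step 3, we have $H^1(\mc J)=0$ and $h^0(\mc J)=1$. So $\mc J$ is a quotient of $\OO_{C'}$ with the same Hilbert polynomial, and we get
\[
0\lr I_D(1)\lr I_C(1)\lr\OO_{C'}\lr0 .
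\]
By \eqref{eq-D}, the sheaf $I_D(1)$ is generated by $H^0(I_D(1))=W^\vee$, and $H^1(I_D(1))=0$. Hence the sequence is exact on global sections, and $I_C(1)$ is globally generated. The snake lemma for the three evaluation maps gives \eqref{eq-M}. It does not split, because $M_C$ is reflexive and $I_{C'}$ is not.
\end{proof}

\subsection{The birational models}
It remains to recover $C$ from the extension.

\begin{proposition}\label{prop-bir}
For $d=7,8,9$, the variety $\bR_d$ is birational to $\PP(\mc P_d)$.
\end{proposition}
\begin{proof}
Over a dense open subset of $\bR_d$, the sheaves $M_C$ form a flat family, and the spaces $\Hom(F,M_C)$ form a vector bundle. The injective maps with torsion-free cokernel form an open subset of its total space. By Proposition \ref{prop-link}, this subset meets the general fiber, so it has a rational section. Sending $C$ to the resulting extension \eqref{eq-M} defines a rational map $\bR_d\dashrightarrow\PP(\mc P_d)$.

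We have $\Hom(I_C(1),\OO_X)=0$ and $\Ext^1(I_C(1),\OO_X)=H^1(\OO_C)^\vee=0$. Therefore $\Hom(M_C,\OO_X)=H^0(I_C(1))^\vee$, and
\[
I_C(1)\cong\operatorname{coker}\bigl(M_C\lr\Hom(M_C,\OO_X)^\vee\otimes\OO_X\bigr).
\]
So the middle term of \eqref{eq-M} determines $C$, and the rational map is generically injective. Both varieties are irreducible of dimension $d$, so it is birational.
\end{proof}

\section{The degree-twelve case}\label{sec-twelve}
\subsection{Hyperplane sections containing a curve of degree twelve}
Let $\Lambda=\Z h\oplus\Z c$ be the lattice with
\[
h^2=22,\qquad h\cdot c=12,\qquad c^2=-2 .
\]
In the basis $h+6c$, $c$ it is $\langle94\rangle\oplus\langle-2\rangle$, of determinant $-188$. A proper even overlattice would have determinant $-47$, but the determinant of an even lattice of rank two is $0$ or $3$ modulo $4$. So every embedding of $\Lambda$ in an even lattice is primitive.

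\begin{lemma}\label{lem-K3}
Let $S$ be a K3 surface with $\Pic(S)=\Lambda$ and $h$ ample. Then $c$ is the class of a smooth rational curve, and $h-c$ is not effective.
\end{lemma}
\begin{proof}
If $\delta^2=-2$ and $h\cdot\delta=n$, then $\langle h,\delta\rangle$ has determinant $-(44+n^2)$, a multiple of $188$. So every $(-2)$-curve has degree at least $12$. An effective divisor of negative square contains a $(-2)$-curve. The class $c$ is effective by Riemann--Roch and has degree $12$, so it is such a curve. The class $h-c$ has square $-4$ and degree $10$, so it is not effective.
\end{proof}

The description of $\bH_5$ shows that this lattice occurs on $X$.

\begin{lemma}\label{lem-example}
There is a smooth hyperplane section $S\subset X$ and a class $c\in\Pic(S)$ with $c^2=-2$ and $H\cdot c=12$.
\end{lemma}
\begin{proof}
For a smooth conic $Y$, we have $h^0(E^\vee\otimes I_Y)\ge4$. So the curves $Z_\sigma$ containing a smooth conic depend on at least $2+3=5$ parameters. Each contains a member of $\bH_5$, by Lemma \ref{lem-septic}, and each member of $\bH_5$ lies in at most one $Z_\sigma$, by Lemma \ref{lem-hom}. Now $\bH_5$ is irreducible of dimension five with smooth general member. Hence some $Z=Z_\sigma$ is the union of a smooth conic $Y$ and a smooth rational quintic $C_5$.

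As a union of two smooth curves, $Z$ has finitely many singular points, all of embedding dimension two. The sheaf $I_Z(1)$ is a quotient of $E^\vee$, so it is globally generated. By Bertini's theorem, a general hyperplane section $S\supset Z$ is therefore smooth. On $S$, the equality $\chi(\OO_Z)=0$ gives $C_5\cdot Y=2$. The class $c=2C_5+Y$ has the required properties.
\end{proof}

\subsection{A cusp form of weight eighteen}
For an even lattice $T$ of signature $(2,n)$, let $\mc D_T$ be a connected component of the period domain. Let $\widetilde{\mathrm O}^+(T)$ be the group of isometries that preserve $\mc D_T$ and act trivially on the discriminant group. Write $\mathbb U$ for the hyperbolic plane and $I\!I_{2,26}=\mathbb U^{2}\oplus E_8(-1)^{3}$.

\begin{theorem}\label{thm-GHS}
Let $T\subset I\!I_{2,26}$ be a primitive sublattice of signature $(2,n)$ with $n\ge9$.
\begin{enumerate}
\item If exactly $2m>0$ vectors of square $-2$ are orthogonal to $T$, then the quasi-pullback of the Borcherds form $\Phi_{12}$ is a nonzero cusp form of weight $12+m$ and character $\det$ for $\widetilde{\mathrm O}^+(T)$.
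\item A nonzero cusp form of weight $n$ and character $\det$ defines a nonzero holomorphic $n$-form on every smooth projective model of $\widetilde{\mathrm O}^+(T)\backslash\mc D_T$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 8.2 and Corollary 8.12]{GHS13}, after \cite{BKPS98}. Part (2) is Freitag's criterion; see \cite[Theorem 1.1]{GHS07} and its proof.

The primitive embedding of $\Lambda$ in the K3 lattice is unique up to isometry. Embedding $\langle94\rangle$ in $\mathbb U$ and $\langle-2\rangle$ in $E_8(-1)$, we find the orthogonal complement
\[
T=\mathbb U^{2}\oplus E_8(-1)\oplus E_7(-1)\oplus\langle-94\rangle ,
\]
of signature $(2,18)$. The period space of $\Lambda$-polarized K3 surfaces is $\mc F=\widetilde{\mathrm O}^+(T)\backslash\mc D_T$; see \cite{Dol96}.

\begin{proposition}\label{prop-form}
Every smooth projective model of $\mc F$ carries a nonzero holomorphic $18$-form.
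\end{proposition}
\begin{proof}
By Theorem \ref{thm-GHS}, it suffices to embed $E_7\oplus\langle94\rangle$ primitively in $E_8\oplus E_8$ with exactly $12$ orthogonal roots. In the first copy of $E_8$, take a root $a$ and put $E_7=a^\perp$. In the second copy, with its usual coordinates, take
\[
w=(0,0,1,1,1,2,2,9).
\]
The coordinates are integers with even sum, so $w\in E_8$. We have $w^2=92$, and $w$ is primitive because $w/2\notin E_8$. Thus $v=a+w$ has square $94$ and is orthogonal to $E_7$. Projecting to the second copy shows that $E_7\oplus\Z v$ is primitive.

A root of $E_8\oplus E_8$ lies in one of the two copies. In the first, only $\pm a$ are orthogonal to $E_7$, and they are not orthogonal to $v$. In the second, no root $\frac12(\pm1,\dots,\pm1)$ is orthogonal to $w$, since $1+1+1+2+2<9$. The integral roots orthogonal to $w$ are
\[
\pm e_1\pm e_2,\qquad e_i-e_j\ \ (i\ne j,\ 3\le i,j\le5),\qquad \pm(e_6-e_7).
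\]
Their number is $4+6+2=12$, so the cusp form has weight $12+6=18$.
\end{proof}

A vector of square $92$ in $E_8$ with few orthogonal roots is also what \cite{GHS07} uses for K3 surfaces of degree $92$.

\subsection{The space of curves of degree twelve}
Let $\mc K$ be the moduli stack of polarized K3 surfaces of degree $22$. Let $\mc K^\Lambda$ be the stack of K3 surfaces with an embedding $\Lambda\subset\Pic(S)$ for which $h$ is ample. It is smooth and irreducible of dimension $18$, and $\mc K^\Lambda\to\mc K$ is representable and finite \cite[Section 2]{Bea04}. Since $b_3(X)=0$, the main theorem of Beauville \cite{Bea04} reads as follows.

\begin{theorem}[\cite{Bea04}]\label{thm-Bea}
The forgetful morphism to $\mc K$ from the stack of pairs $(X,S)$, with $S\in|H|$ smooth, is \'etale.
\end{theorem}

We can now transfer the form of Proposition \ref{prop-form} to the space of curves.

\begin{proposition}\label{prop-twelve}
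For general $X$, every smooth projective model of $\bR_{12}(X)$ carries a nonzero holomorphic $12$-form.
\end{proposition}
\begin{proof}
\emph{Step 1: the family.}
Let $\mc B$ be the smooth irreducible variety parametrizing the anticanonically embedded threefolds $X_b\subset\PP^{13}$. Let $\mc S$ be the variety of pairs $(b,S)$, with $S\subset X_b$ a smooth hyperplane section. By Theorem \ref{thm-Bea}, the morphism $\mc S\to\mc K$ is smooth.

The fiber product $\mc S\times_{\mc K}\mc K^\Lambda$ parametrizes triples $(b,S,c)$, and it is nonempty by Lemma \ref{lem-example}. Let $\mc T$ be one of its components. It is finite over $\mc S$ and smooth over $\mc K^\Lambda$. Hence $\dim\mc T=\dim\mc B+12$, and the period map $\wp\colon\mc T\to\mc F$ is dominant.

On every $X_b$, a very general hyperplane section has Picard rank one. So all fibers $\mc T_b$ of $\mc T\to\mc B$ have dimension at most $12$. It follows that $\mc T$ dominates $\mc B$, and that a general $\mc T_b$ has pure dimension $12$.

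\emph{Step 2: a general $\mc T_b$ is birational to $\bR_{12}(X_b)$.}
At a very general point of $\mc T$, we have $\Pic(S)=\Lambda$. The two conclusions of Lemma \ref{lem-K3} are Zariski open conditions, so they hold on a dense open subset $\mc T^\circ\subset\mc T$. For general $b$, the subset $\mc T_b^\circ$ is dense in $\mc T_b$.

Send $(S,c)\in\mc T_b^\circ$ to the smooth rational curve $C\subset S$ of class $c$. By Theorem \ref{thm-BJ}, this defines a morphism $\mc T_b^\circ\to\bR_{12}(X_b)$. Since $h-c$ is not effective, $S$ is the only hyperplane section containing $C$, so the morphism is injective. The target is irreducible of dimension $12$. Hence $\mc T_b$ is irreducible and the morphism is birational.

\emph{Step 3: the form.}
For general $b$, the group $\Aut(X_b)$ is finite \cite{KPS18}. By Theorem \ref{thm-Bea} and the Torelli theorem, $\wp|_{\mc T_b}$ then has finite fibers. After shrinking $\mc B$, choose a birational model $\overline{\mc T}$ of $\mc T$ that is smooth and projective over $\mc B$. The form of Proposition \ref{prop-form} pulls back to a holomorphic $18$-form $\omega$ on $\overline{\mc T}$.

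Fix a general $b$ and a general point $\tau\in\overline{\mc T}_b$. At $\tau$, the differential of $\wp$ is surjective, and it is injective on the tangent space of the fiber. Hence there are tangent vectors $v_1,\dots,v_6$ at $\tau$ such that $\omega(v_1,\dots,v_6,-)$ is nonzero on that tangent space. Let $u_1,\dots,u_6\in T_b\mc B$ be their images.

At each point of $\overline{\mc T}_b$, contract $\omega$ with lifts of $u_1,\dots,u_6$ and restrict to the fiber. The result does not depend on the lifts, because any $13$ vectors tangent to the fiber are linearly dependent. It is therefore a global holomorphic $12$-form on $\overline{\mc T}_b$, nonzero at $\tau$. By Step 2, $\overline{\mc T}_b$ is a smooth projective model of $\bR_{12}(X_b)$.
\end{proof}

A uniruled smooth projective variety has no nonzero holomorphic form of top degree. This completes the proof of Theorem \ref{thm-main}.

\section{Sharpness}\label{sec-remarks}

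\begin{remark}
The range of Theorem \ref{thm-main}(1) is optimal, in that $\bH_d(X)$ is reducible for every $d\ge7$ and every $X$. Take the disjoint union of a general $Z_\sigma$ with a point if $d=7$, and with a smooth rational curve of degree $d-7$ if $d\ge8$. This subscheme has Hilbert polynomial $dt+1$. It is disconnected, so it does not lie in the component $\bR_d(X)$.
\end{remark}

\begin{remark}
Theorem \ref{thm-main}(3) fails when $\Aut(X)$ is infinite, for instance on the Mukai--Umemura threefold. In that case a subgroup $\mathbb G_a$ or $\mathbb G_m$ acts on $X$. Its action on $\bR_d(X)$ is nontrivial, because two general points of $X$ lie on a member of $\bR_d(X)$ but not on one orbit closure. So $\bR_d(X)$ is uniruled for all $d\ge4$.
\end{remark}

\begin{remark}
Moduli spaces of representations of quivers without relations are unirational, and so are Grassmann bundles and blow-ups over them. By Theorem \ref{thm-main}(3), no description of the kind given in \cite{CL26} exists in degree $12$ for general $X$, even birationally.
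\end{remark}

\begin{thebibliography}{BKPS98}
\bibitem[Bea04]{Bea04} A.~Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Univ. Torino, 2004; arXiv:math/0211313.
\bibitem[BS08]{BS08} R.~Beheshti and J.~Starr, \emph{Rational surfaces in index-one Fano hypersurfaces}, J. Algebraic Geom. 17 (2008), 255--274.
\bibitem[BKPS98]{BKPS98} R.~Borcherds, L.~Katzarkov, T.~Pantev and N.~Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. 7 (1998), 183--193.
\bibitem[BF14]{BF14} M.~C. Brambilla and D.~Faenzi, \emph{Vector bundles on Fano threefolds of genus 7 and Brill--Noether loci}, Internat. J. Math. 25 (2014).
\bibitem[BJ22]{BJ22} A.~Burke and E.~Jovinelly, \emph{Geometric Manin's Conjecture for Fano 3-folds}, arXiv:2209.05517.
\bibitem[CKK24]{CKK24} K.~Chung, J.~Kim and J.-S. Kim, \emph{Rational quartic curves in the Mukai--Umemura variety}, arXiv:2412.17721.
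\bibitem[CL26]{CL26} K.~Chung and D.-W. Lee, \emph{Hilbert schemes of low-degree rational curves on a prime Fano threefold of degree $22$}, arXiv:2609.08176.
\bibitem[Dol96]{Dol96} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996), 2599--2630.
\bibitem[Dre88]{Dre88} J.-M. Dr\'ezet, \emph{Cohomologie des vari\'et\'es de modules de hauteur nulle}, Math. Ann. 281 (1988), 43--85.
\bibitem[Fae07]{Fae07} D.~Faenzi, \emph{Bundles over Fano threefolds of type $V_{22}$}, Pacific J. Math. 230 (2007), 315--338.
\bibitem[Fae14]{Fae14} D.~Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. 144 (2014), 199--239.
\bibitem[FGP19]{FGP19} A.~Fanelli, L.~Gruson and N.~Perrin, \emph{Rational curves on $V_5$ and rational simple connectedness}, arXiv:1901.06930.
\bibitem[GHS07]{GHS07} V.~Gritsenko, K.~Hulek and G.~K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007), 519--567.
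\bibitem[GHS13]{GHS13} V.~Gritsenko, K.~Hulek and G.~K. Sankaran, \emph{Moduli of K3 surfaces and irreducible symplectic manifolds}, Handbook of Moduli I, 2013; arXiv:1012.4155.
\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[KS04]{KS04} J.~Koll\'ar and F.-O. Schreyer, \emph{Real Fano 3-folds of type $V_{22}$}, The Fano Conference, Univ. Torino, 2004.
\bibitem[Kuz96]{Kuz96} A.~Kuznetsov, \emph{An exceptional set of vector bundles on the varieties $V_{22}$}, Moscow Univ. Math. Bull. 51 (1996), 35--37.
\bibitem[Kuz09]{Kuz09} A.~Kuznetsov, \emph{Derived categories of Fano threefolds}, Proc. Steklov Inst. Math. 264 (2009), 110--122.
\bibitem[KPS18]{KPS18} A.~Kuznetsov, Yu.~Prokhorov and C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018), 109--185.
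\bibitem[Ma19]{Ma19} S.~Ma, \emph{Mukai models and Borcherds products}, arXiv:1909.03946.
\bibitem[Mar80]{Mar80} M.~Maruyama, \emph{Boundedness of semistable sheaves of small ranks}, Nagoya Math. J. 78 (1980), 65--94.
\bibitem[She12]{She12} M.~Shen, \emph{On the normal bundles of rational curves on Fano 3-folds}, Asian J. Math. 16 (2012), 237--270.
\end{thebibliography}

\end{document}
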